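\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Pro}{\mathsf{Proj}}
\newcommand{\GL}{\mathsf{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Projective groups, a short proof]{On projective transformation groups of compact Riemannian manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

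\begin{abstract}
We give a short proof of Zeghib's theorem on the projective group of a compact Riemannian manifold, in the sharp form due to Matveev. Earlier proofs quote the rigidity of metrics whose degree of mobility is at least three. We prove that too.

\vspace{0.35cm}

\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte du th\'eor\`eme de Zeghib sur le groupe projectif d'une vari\'et\'e riemannienne compacte, sous la forme optimale due \`a Matveev, sans admettre la rigidit\'e des m\'etriques de degr\'e de mobilit\'e au moins trois.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection{The projective group}
Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold without boundary, of dimension $n\geq 2$. Two metrics are \emph{projectively equivalent} if their geodesics agree up to parameterization. The diffeomorphisms $f$ for which $f^*g$ is projectively equivalent to $g$ form the group $\Pro(M,g)$. It contains the group $\Aff(M,g)$ preserving the Levi-Civita connection $\nabla$, which in turn contains $\Iso(M,g)$.

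\subsubsection{The degree of mobility}
The metrics projectively equivalent to $g$ are parameterized by an open cone in a finite dimensional vector space $\LL(M,g)$, on which $\Pro(M,g)$ acts linearly (\S\ref{linear}). The dimension of this space is the \emph{degree of mobility} of $g$.

\subsection{Results}
We call $(M,g)$ \emph{spherical} if it has constant positive curvature, that is, if it is a finite Riemannian quotient of a round sphere.

\begin{theorem}[Zeghib \cite{Zeg}, Matveev \cite{Mat14}]\label{main}
If $(M,g)$ is not spherical and $\Pro(M,g)\neq\Aff(M,g)$, then $\Aff(M,g)=\Iso(M,g)$, and this group has index $2$ in $\Pro(M,g)$.
\end{theorem}

Under the same hypotheses, the main theorem of \cite{Zeg} (Theorem 1.3 there) asserts that $\Aff=\Iso$, and that some subgroup $\Iso'$ of index at most $2$ in $\Iso$ is normal in $\Pro$, with quotient cyclic of order $\leq n$ or dihedral of order $\leq 2n$. Theorem \ref{main} gives this with $\Iso'=\Iso$ and quotient $\mathbb Z/2\mathbb Z$. The index $2$ occurs in every dimension \cite{Mat14}. We do not treat the K\"ahler and indefinite variants considered in \cite{Zeg}.

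\subsubsection{Earlier proofs}
The proofs in \cite{Zeg,Mat14}, and the one in \cite{Mat16} which also covers complete manifolds, treat degree of mobility two. For the other degrees they quote the following result.

\begin{theorem}\label{mobility}
If $\dim\LL(M,g)\geq3$ and some metric projectively equivalent to $g$ has a different Levi-Civita connection, then $(M,g)$ is spherical.
\end{theorem}

For $n\geq3$ this was proved by Matveev \cite{Mat07}, using Levi-Civita's normal form and the work of Solodovnikov. A second proof combines the extended system of Kiosak and Matveev \cite{KM} with the Gallot--Tanno theorem \cite{Gal,Tan}; see also \cite{MM}. For $n=2$ it comes from the global theory of Liouville surfaces of Kolokoltsov and Kiyohara \cite{Kol,Kiy}.

None of these results is used here. From projective geometry we take only two classical statements: the linearization of projective equivalence (Theorem \ref{Sin}) and the invariance of the Weyl and Liouville tensors (Theorem \ref{Weyl}).

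\subsubsection{About the proof}
Write a metric projectively equivalent to $g$ as $g_L$, with $L\in\LL(M,g)$. At each point, the squared $g_L$-norm of the projective curvature is a \emph{polynomial in $L$, divisible by $\det L$}. By compactness these polynomials form a bounded invariant family. A hyperbolic transformation, or a projective gradient flow, must therefore fix each of them. This freezes the factor $\det L$ wherever the projective curvature is non-zero.

This one observation replaces the growth estimates in degree of mobility two, the separate treatment of surfaces in that degree, and the Gallot--Tanno theorem. For surfaces of degree of mobility at least three, one application of Stokes' formula replaces the classification of Liouville surfaces.

\subsubsection{What is borrowed}
The representation on $\LL(M,g)$, and the idea of playing a hyperbolic element against the boundedness of the projective curvature, come from \cite{Zeg}; see also \cite{Mat16}. The use of the Liouville tensor for surfaces is suggested in \cite{Zeg}, where it is credited to the referee. Using positivity to obtain the index $2$ is the idea of \cite{Mat14}. It is known that the scalar curvature of $g_L$ is polynomial in $L$ (see \cite{FG}), and this is the function $\psi$ of \S\ref{surfaces}. The plan of \S\ref{extended} is that of \cite{KM}, with shorter arguments adapted to the Riemannian case. Further credits are given in the text. To our knowledge, the divisibility argument and the integral argument of \S\ref{surfaces} are new.

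\subsubsection{Organization}
Sections \ref{linear} and \ref{curvature} set up the tools. Section \ref{two} treats degree of mobility two; a reader who accepts Theorem \ref{mobility} can go from there to \S\ref{end}. Sections \ref{higher} and \ref{surfaces} prove Theorem \ref{mobility}.

\section{Linearization, Action of $\Pro(M,g)$}\label{linear}

\subsection{The space $\LL(M,g)$}
To a field $L$ of self-adjoint endomorphisms of $TM$ we attach
$$u=\tfrac12\tr L,\qquad \Lambda=\grad u,\qquad S=\nabla\Lambda .$$
They depend linearly on $L$, and $S$ is self-adjoint. Let $\LL=\LL(M,g)$ be the space of those $L$ which satisfy
\begin{equation}\label{basic}
(\nabla_XL)Y=g(X,Y)\Lambda+du(Y)X .
\end{equation}
It contains the identity $I$. Its positive definite elements form an open convex cone $\LL^+$, which contains no line even in its closure.

Every Riemannian metric on $M$ can be written uniquely as
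$$g_L=\frac1{\det L}\,g(L^{-1}\cdot,\cdot)$$
with $L$ self-adjoint and positive definite.

\begin{theorem}[\cite{Sin,BM,EM}]\label{Sin}
The metric $g_L$ is projectively equivalent to $g$ if and only if $L\in\LL^+$. The space $\LL$ has finite dimension.
\end{theorem}

If $L\in\LL^+$ has constant trace, it is parallel by \eqref{basic}, so $g_L$ has the same connection as $g$. The next fact is also immediate from \eqref{basic}. It is a form of the first integrals of Matveev and Topalov \cite{MT}.

\begin{fact}\label{parallel}
Let $L\in\LL$, and let $v,w$ be parallel fields along a geodesic $\gamma$, orthogonal to $\dot\gamma$. Then $g(Lv,w)$ is constant along $\gamma$.
\end{fact}

\subsection{The action}
For $f\in\Pro(M,g)$, write $f^*g=g_{K_f}$ and put $\rho(f)L=(f^*L)K_f$. This expression is linear in $L$, and substitution gives
$$f^*g_L=g_{\rho(f)L}\qquad(L\in\LL^+).$$
So $\rho(f)$ maps $\LL^+$ onto itself. As $\LL^+$ spans $\LL$, we get a linear right action of $\Pro(M,g)$ on $\LL$.

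\section{Curvature, Invariant polynomials}\label{curvature}

\subsection{Integrability conditions}
Put $(X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y$. We view the curvature as a symmetric operator $R$ on skew endomorphisms, with $R(X\wedge Y)=\nabla^2_{X,Y}-\nabla^2_{Y,X}$. Constant curvature $\kappa$ means $R=\kappa\,\mathrm{id}$. Differentiating \eqref{basic} and antisymmetrizing gives Sinjukov's condition, in the form used in \cite{BKM}:
\begin{equation}\label{int}
[R\omega,L]+[\omega,S]=0\qquad\text{for every skew }\omega .
\end{equation}
In particular, at a point where $R=\kappa\,\mathrm{id}$, the self-adjoint map $S+\kappa L$ commutes with every skew $\omega$, and so is scalar.

\begin{lemma}\label{closure}
Let $L\in\LL$. Assume that on some open set
\begin{equation}\label{ext}
S+\kappa L=\mu I
\end{equation}
for smooth functions $\kappa,\mu$. Then $\alpha=d\mu+2\kappa\,du$ satisfies
\begin{equation}\label{alpha}
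\alpha(X)Y-\alpha(Y)X=d\kappa(X)LY-d\kappa(Y)LX .
\end{equation}
If $\kappa$ is constant, then $d\mu=-2\kappa\,du$, and $u'''=-4\kappa u'$ along unit speed geodesics in this set.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{null}
R(X\wedge Y)\Lambda=\kappa\,(X\wedge Y)\Lambda .
\end{equation}
By continuity it suffices to work on the dense open set where the eigenvalues of $L$ have locally constant multiplicities. If $v,w$ are orthonormal eigenvector fields with the same eigenvalue, then $g((\nabla_vL)v,w)=0$, which by \eqref{basic} reads $g(\Lambda,w)=0$. So $\Lambda$ lies in the sum of the one-dimensional eigenspaces. By \eqref{int} and \eqref{ext}, the skew map $R\omega-\kappa\omega$ commutes with $L$, so it kills these eigenspaces. This proves \eqref{null}.

Next, $R(X\wedge Y)\Lambda=(\nabla_XS)Y-(\nabla_YS)X$. Substituting \eqref{ext}, \eqref{basic} and \eqref{null} gives \eqref{alpha}.

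If $\kappa$ is constant, \eqref{alpha} gives $\alpha=0$. Along a unit speed geodesic we have $u''=\mu-\kappa\,g(L\dot\gamma,\dot\gamma)$ and $g(L\dot\gamma,\dot\gamma)'=2u'$. The last assertion follows.
\end{proof}

\subsection{The projective curvature}
Let $C$ be the projective Weyl tensor if $n\geq3$, and the Liouville tensor if $n=2$:
\begin{align*}
C(X,Y,Z)&=R(X\wedge Y)Z-\tfrac1{n-1}\bigl(\Ric(Y,Z)X-\Ric(X,Z)Y\bigr)&&(n\geq3),\\
C(X,Y,Z)&=(\nabla_X\Ric)(Y,Z)-(\nabla_Y\Ric)(X,Z)&&(n=2).
\end{align*}

\begin{theorem}[\cite{Wey,Lio}]\label{Weyl}
Projectively equivalent metrics have the same tensor $C$. It vanishes on a connected open set if and only if the sectional curvature is constant there.
\end{theorem}

Let $O$ be the open set where $C\neq0$. We shall always recognize the sphere in the following way.

\begin{lemma}\label{sphere}
Let $L\in\LL$ have non-constant trace. If $du=0$ on $O$, then $(M,g)$ is spherical.
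\end{lemma}

\begin{proof}
On a component of $M\setminus\overline O$ the curvature is a constant $\kappa$. So \eqref{ext} holds there, and $u'''=-4\kappa u'$ along unit speed geodesics.

Pick $y$ with $d_yu\neq0$; then $y\notin\overline O$. Suppose $O\neq\emptyset$. Then $\exp_y^{-1}(O)$ is open and non-empty, so some geodesic from $y$ with $u'(0)\neq0$ meets $O$. At the first time it meets $\overline O$ we have $u'=u''=0$. The differential equation then gives $u'(0)=0$, a contradiction.

Hence $O=\emptyset$, and the equation holds along all complete geodesics. It has a bounded non-constant solution, so $\kappa>0$.
\end{proof}

\subsection{The polynomials $P_x$}
For $x\in M$ and $L\in\LL$ put $D_x(L)=\det L(x)$. For $L\in\LL^+$, let $P_x(L)$ be the squared norm of $C$ at $x$, measured with $g_L$.

\begin{fact}\label{poly}
$P_x$ is a homogeneous polynomial on $\LL$, depending smoothly on $x$, whose degree $N$ depends only on $n$. Moreover:
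\begin{enumerate}
\item $D_x$ divides $P_x$;
\item $P_x\neq0$ for $x\in O$;
\item $P_{f(x)}=P_x\circ\rho(f)$ for $f\in\Pro(M,g)$.
\end{enumerate}
\end{fact}

\begin{proof}
The tensor $C$ does not depend on $L$. With $\adj L$ the adjugate of $L$, we have
$$g_L=(\det L)^{-2}\,g(\adj L\,\cdot,\cdot),\qquad g_L^{-1}=(\det L)\,Lg^{-1}.$$
The squared norm of $C$ is a contraction of $C\otimes C$ with three copies of $g_L^{-1}$ and, if $n\geq3$, one copy of $g_L$. So it is $\det L$ times a homogeneous polynomial if $n\geq 3$, and $(\det L)^3$ times one if $n=2$. This gives (1).

Item (2) follows by evaluating at $I$. Item (3) holds on $\LL^+$, because $f$ is an isometry from $g_{\rho(f)L}$ to $g_L$, and hence it holds on $\LL$.
\end{proof}

\section{The case $\dim\LL(M,g)=2$}\label{two}

\begin{proposition}\label{proptwo}
Assume that $\dim\LL=2$, that some element of $\LL$ has non-constant trace, and that $(M,g)$ is not spherical. Then $\Iso(M,g)$ has index at most $2$ in $\Pro(M,g)$.
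\end{proposition}

\begin{proof}
The cone $\LL^+$ is a sector $\{sL_1+tL_2:\ s,t>0\}$, and we scale $L_1,L_2$ so that $L_1+L_2=I$. Then $\tr L_1$ is not constant. The group $\Pro(M,g)$ permutes the two edges of the sector. So it suffices to show that any $f$ preserving both edges is an isometry. Write $\rho(f)L_i=c_iL_i$, with $c_i>0$.

Suppose $c_1\neq c_2$, and expand
$$P_x(sL_1+tL_2)=\sum_{k=0}^N q_k(x)\,s^kt^{N-k}.$$
By Fact \ref{poly}(3), $q_k\circ f=c_1^kc_2^{N-k}q_k$. Comparing the maxima of $|q_k\circ f|$ and $|q_k|$, we see that $q_k\equiv0$ unless $c_1^kc_2^{N-k}=1$. This equality holds for at most one $k$. Therefore, for $x\in O$, the polynomial $P_x$ is a non-zero monomial. So is its divisor
$$D_x(sL_1+tL_2)=\prod_{i=1}^n\bigl(\lambda_is+(1-\lambda_i)t\bigr),$$
where the $\lambda_i$ are the eigenvalues of $L_1(x)$. Hence each $\lambda_i$ is $0$ or $1$, and $\tr L_1$ is locally constant on $O$. By Lemma \ref{sphere}, $(M,g)$ is spherical, which was excluded.

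Thus $c_1=c_2$, and $f^*g$ is a constant multiple of $g$. The two metrics have the same total volume, so they are equal.
\end{proof}

\section{The case $\dim\LL(M,g)\geq3$, Higher dimension}\label{higher}

In this section $n\geq3$, and $I,L,L'$ are linearly independent elements of $\LL$. We show that $L$ satisfies \eqref{ext} with $\kappa$ constant, and then apply Fact \ref{poly} to the gradient flow of $u$.

\subsection{The extended system}\label{extended}
Let $U$ be the open set of points at which $I,L,L'$ are linearly independent. Write $S'$ for the tensor $S$ attached to $L'$. The next lemma is the Riemannian case of the algebraic lemma of \cite[\S2.2]{KM}.

\begin{lemma}\label{algebra}
There is a smooth function $\kappa$ on $U$ such that $S+\kappa L$ and $S'+\kappa L'$ are both scalar.
\end{lemma}

\begin{proof}
We work at a point of $U$. Multiplying \eqref{int} by $L$ and taking the trace gives $\tr(\omega[S,L])=0$ for all skew $\omega$, so $[S,L]=0$. Take a common orthonormal eigenbasis $(e_i)$, and record the eigenvalues of $L$ and $S$ as points $m_i=(\lambda_i,s_i)\in\R^2$. Then \eqref{int} reads
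$$(\lambda_i-\lambda_j)(R\omega)_{ij}+(s_i-s_j)\,\omega_{ij}=0 .$$
So if $m_i\neq m_j$, the line $m_im_j$ has a finite slope $-k_{ij}$. Since $R$ is symmetric, we also get $R(e_i\wedge e_j)=k_{ij}\,e_i\wedge e_j$. Now \eqref{int} for $L'$ says that $S'+k_{ij}L'$ commutes with $e_i\wedge e_j$. Thus $e_i$ and $e_j$ are eigenvectors of $S'+k_{ij}L'$, with the same eigenvalue.

Suppose that the $m_i$ are not collinear, say $m_1,m_2,m_3$ form a triangle. Then for each $i$ two different slopes $-k_{ij}$ occur. So $e_i$ is an eigenvector of both $L'$ and $S'$, with eigenvalues $m_i'=(\lambda_i',s_i')$. Moreover, $m_i'-m_j'$ is a multiple of $m_i-m_j$ whenever $m_i\neq m_j$.

Subtracting from $L'$ a combination of $I$ and $L$, we may assume $\lambda'_1=\lambda'_2=0$, and then $m_1'=m_2'$. Whenever $m_i,m_j,m_l$ form a triangle and $m'_j=m'_l$, the vector $m_i'-m_j'$ is a multiple of two independent vectors, and so vanishes. This gives first $m_3'=m_1'$, and then $m_i'=m_1'$ for all $i$. Hence $L'=0$ at our point, contrary to the definition of $U$.

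The $m_i$ therefore lie on a line, which is not vertical. That is, $S+\kappa L$ is scalar for some $\kappa$. The same applies to $L'$ and to $L+L'$, and the three numbers $\kappa$ agree because $I,L,L'$ are independent. Finally, $\kappa$ is smooth because the trace-free part of $L$ does not vanish on $U$.
\end{proof}

\begin{fact}\label{locconst}
The function $\kappa$ is locally constant on $U$.
\end{fact}

\begin{proof}
Suppose $d\kappa\neq0$ at some point, and let $H=\ker d\kappa$. Since $\dim H\geq2$, equation \eqref{alpha} with $X,Y\in H$ shows that $\alpha|_H=0$. Taking $Y\in H$ and $d\kappa(X)=1$, it then gives $LY=\alpha(X)Y$. So $L$ is a combination of $I$ and the orthogonal projection onto $H$. The same holds for $L'$, which is impossible on $U$.
\end{proof}

\begin{lemma}\label{global}
There is a constant $\kappa$ such that $S+\kappa L$ is scalar on all of $M$.
\end{lemma}

\begin{proof}
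Let $E$ be the span of $I,L,L'$, and put $E_y=\{A\in E:\ A(y)=0\}$. Choose $x$ with $\dim E_x$ minimal. Call a unit vector $\xi\in T_xM$ \emph{good} if no non-zero element of $E(x)=\{A(x):A\in E\}$ vanishes on $\xi^\perp$ as a quadratic form.

Good vectors are dense. Indeed, a non-zero quadratic form vanishing on a hyperplane is a product of two linear forms. So it vanishes on at most two hyperplanes, and it is degenerate, as $n\geq3$. Since $I\in E(x)$, the degenerate elements form an algebraic set of dimension at most $1$ in the projective space of $E(x)$. Hence the bad vectors form a semialgebraic set of dimension at most $1$ in a sphere of dimension $n-1\geq2$. As $\exp_x$ is onto, the geodesics leaving $x$ in good directions cover a dense subset of $M$.

Let $y$ lie on such a geodesic, and let $A\in E_y$. By Fact \ref{parallel}, $A(x)$ vanishes on $\xi^\perp$, so $A\in E_x$. By minimality, $E_y=E_x$. The elements of $E_x$ thus vanish on a dense set, so $E_x=0$. Consequently all these geodesics lie in $U$, and by Fact \ref{locconst}, $\kappa=\kappa(x)$ along them. So $S+\kappa(x)L$ is scalar on a dense set, hence everywhere.
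\end{proof}

\subsection{The gradient flow}

\begin{proposition}\label{prophigher}
If $L$ has non-constant trace, then $(M,g)$ is spherical.
\end{proposition}

\begin{proof}
By Lemmas \ref{global} and \ref{closure}, $\nabla_XS=-2\kappa\,du(X)I-\kappa\nabla_XL$. The Lie derivative of $g$ along $\Lambda$ is $2g(S\cdot,\cdot)$. So the Lie derivative $T$ of $\nabla$ along $\Lambda$ satisfies
$$g(T(X,X),Z)=2g((\nabla_XS)X,Z)-g((\nabla_ZS)X,X)=-4\kappa\,du(X)\,g(X,Z).$$
Thus $T(X,X)$ is proportional to $X$, which means that the flow $\phi_t$ of $\Lambda$ consists of projective transformations. (This is classical, cf.\ \cite{Tan}.)

Fix $x\in O$ and put $Q(t)=P_{\phi_t(x)}=P_x\circ\rho(\phi_t)$. Since $\rho(\phi_t)$ is a one-parameter subgroup of $\GL(\LL)$, both $Q$ and $Q'$ solve a linear differential system with constant coefficients. By compactness of $M$ we have $\|Q'(t)\|\leq c\,|\Lambda(\phi_t(x))|$ for some constant $c$, and
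$$\int_{\R}|\Lambda(\phi_t(x))|^2\,dt\leq\max u-\min u .$$
A non-zero solution of such a system is never square integrable on $\R$. Hence $Q'=0$, that is, $P_{\phi_t(x)}=P_x\neq0$ for all $t$.

All the polynomials $D_{\phi_t(x)}$ therefore divide $P_x$, and they take the value $1$ at $I$. A non-zero polynomial has only finitely many divisors up to scalars. So, by continuity, $D_{\phi_t(x)}$ does not depend on $t$. Since
$$2u(y)=\tfrac{d}{ds}\big|_{s=0}D_y(I+sL),$$
the function $u$ is constant along its own gradient line through $x$. Hence $du=0$ on $O$, and Lemma \ref{sphere} applies.
\end{proof}

\section{The case $\dim\LL(M,g)\geq3$, Surfaces}\label{surfaces}

\begin{proposition}\label{propsurf}
If $n=2$ and $\dim\LL\geq3$, then the Gauss curvature $\kappa$ is constant.
\end{proposition}

Passing to a double cover, we assume $M$ oriented. We shall construct a function $\psi$ and a closed form $\beta$ such that $d\psi\wedge\beta$ is a positive definite expression in $d\kappa$.

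\subsection{Two identities}
Here $R=\kappa\,\mathrm{id}$, so every $L\in\LL$ satisfies \eqref{ext}. Put $L_0=L-uI$ and $\hat L=\adj L=uI-L_0$. Written in an eigenbasis of $L$, equation \eqref{alpha} says that
\begin{equation}\label{dmu}
d\mu+2\kappa\,du=d\kappa\circ\hat L .
\end{equation}

\subsubsection{The function $\psi$}
Define
$$\psi=\mu\det L-g(\hat L\Lambda,\Lambda).$$
From \eqref{basic} we get $\grad\det L=2\hat L\Lambda$ and $g((\nabla_X\hat L)\Lambda,\Lambda)=0$. Hence
$$d\psi(X)=\det L\;d\mu(X)+2\mu\,g(\hat L\Lambda,X)-2g(\hat L\Lambda,\mu X-\kappa LX),$$
and by \eqref{dmu},
\begin{equation}\label{dpsi}
d\psi=\det L\cdot d\kappa\circ\hat L .
\end{equation}

\subsubsection{Isothermal coordinates}
Let $z=x+iy$ be a holomorphic coordinate, and write
$$g=\theta\,(dx^2+dy^2),\qquad L_0=\frac\theta2\begin{pmatrix}\re a&\im a\\ \im a&-\re a\end{pmatrix}.$$
Then $a$ is the component $L^{zz}$ of $L$ with both indices raised. The components $\nabla_{\bar z}L^{zz}$ and $\nabla_zL^{zz}$ of \eqref{basic} are
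\begin{equation}\label{holo}
a_{\bar z}=0,\qquad \theta a_z+2a\theta_z=4u_{\bar z}.
\end{equation}
So $a\,\partial_z^2$ is a global holomorphic tensor (as in \cite{Kol}), and it vanishes identically only if $L\in\R I$.

By \eqref{dmu}, $d(\mu+2\kappa u)=3u\,d\kappa-d\kappa\circ L_0$. Therefore $d(d\kappa\circ L_0)=3\,du\wedge d\kappa$. In coordinates,
\begin{align*}
d\kappa\circ L_0&=\re(\theta a\kappa_z)\,dx+\im(\theta a\kappa_z)\,dy,\\
d(d\kappa\circ L_0)&=2\im\bigl((\theta a\kappa_z)_z\bigr)\,dx\wedge dy,\\
du\wedge d\kappa&=-4\im(u_{\bar z}\kappa_z)\,dx\wedge dy .
\end{align*}
Using \eqref{holo}, we obtain $\im(2\theta a\kappa_{zz}+5\theta a_z\kappa_z+8a\theta_z\kappa_z)=0$, that is,
\begin{equation}\label{five}
\im\,(2a\,h_z+5a_z\,h)=0,\qquad\text{where } h=\theta^4\kappa_z .
\end{equation}
This is a form of the first integrability condition for surfaces, cf.\ \cite{BDE}.

\subsection{Choice of $L$}
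Let $I,L_1,L_2$ be independent elements of $\LL$. The meromorphic function $a_2/a_1$ is not a real constant. So $a_1(p)$ and $a_2(p)$ are independent over $\R$ for a dense set of points $p$. We fix such a point; it suffices to prove that $d\kappa=0$ at $p$.

Let $\lambda_-\leq\lambda_+$ be the eigenvalues of an element $L\in\LL$. Joining any two points by a geodesic and applying Fact \ref{parallel} to its unit normal, we get $\max\lambda_-\leq\min\lambda_+$. Let $\tau(L)$ be the mean of these two numbers. Then $\det(L-\tau(L)I)\leq0$ on $M$.

The function $L\mapsto\tau(L)-\frac12\tr L(p)$ is continuous and odd. So it vanishes at some $L=\cos t\,L_1+\sin t\,L_2$. Replace this $L$ by $L-\tau(L)I$, which is trace-free and non-zero at $p$. We now have
$$\det L\leq0\ \text{ on } M,\qquad p\in\Omega:=\{\det L<0\}.$$
Outside $\Omega$ the function $\det L$ is zero and maximal, so $2\hat L\Lambda=\grad\det L=0$ there. Hence
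\begin{equation}\label{boundary}
\psi=0\quad\text{on } M\setminus\Omega .
\end{equation}

\subsection{The closed form}
The coefficient $a$ of $L$ does not vanish on $\Omega$. We use there the local coordinates in which $a=1$, which are unique up to $z\mapsto\pm z+\mathrm{const}$. In these coordinates $L$ is diagonal, with entries $\lambda_+>0>\lambda_-$ in this order.

Let $b$ be the coefficient of $-\sin t\,L_1+\cos t\,L_2$ in these coordinates, and put $j=\im b$. This is a well defined function on $\Omega$, with $j(p)\neq0$ and $b_z=2ij_z$.

Equation \eqref{five} for $a=1$ says that $h_z$ is real. For $b$ it then reads $jh_z+5\re(j_zh)=0$. Hence $\re\bigl((j^5h)_z\bigr)=0$, that is,
$$(j^5\theta^4\kappa_x)_x=(j^5\theta^4\kappa_y)_y .$$
Consequently the $C^1$ form
$$\beta=|j|^5\,\theta^4\,(\kappa_y\,dx+\kappa_x\,dy),$$
which is well defined on $\Omega$, is closed. By \eqref{dpsi}, $d\psi=\lambda_+\lambda_-(\lambda_-\kappa_x\,dx+\lambda_+\kappa_y\,dy)$. So
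\begin{equation}\label{positive}
d\psi\wedge\beta=|\det L|\,|j|^5\,\theta^4\,\bigl(|\lambda_-|\,\kappa_x^2+\lambda_+\kappa_y^2\bigr)\,dx\wedge dy\ \geq\ 0 .
\end{equation}

\subsection*{End of the proof of Proposition \ref{propsurf}}
Given $\varepsilon>0$, let $\chi$ be a smooth function vanishing on $[-\varepsilon,\varepsilon]$, with $\chi'>0$ elsewhere. By \eqref{boundary}, the form $\chi(\psi)\beta$ has compact support in $\Omega$. Stokes' formula gives
$$\int_\Omega\chi'(\psi)\,d\psi\wedge\beta=0 .$$
Since $\varepsilon$ is arbitrary, \eqref{positive} shows that $d\psi\wedge\beta=0$ wherever $\psi\neq0$. This form also vanishes on the interior of $\{\psi=0\}$, hence on all of $\Omega$ by continuity. At $p$, formula \eqref{positive} now gives $d\kappa=0$. \qed

\section{Proof of Theorems \ref{main} and \ref{mobility}}\label{end}

\subsection*{Proof of Theorem \ref{mobility}}
Let $g_L$ be projectively equivalent to $g$, with a different connection. Then $L$ has non-constant trace. If $n\geq3$, complete $I,L$ to an independent triple in $\LL$ and apply Proposition \ref{prophigher}. If $n=2$, Proposition \ref{propsurf} gives $O=\emptyset$, and Lemma \ref{sphere} applies. \qed

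\subsection*{Proof of Theorem \ref{main}}
Let $f$ be projective and not affine. Then $K_f\in\LL$ has non-constant trace, so $\dim\LL\geq2$. As $(M,g)$ is not spherical, Theorem \ref{mobility} gives $\dim\LL=2$. By Proposition \ref{proptwo}, $\Iso(M,g)$ has index at most $2$ in $\Pro(M,g)$. Since
$$\Iso(M,g)\subset\Aff(M,g)\subsetneq\Pro(M,g),$$
the index is exactly $2$, and $\Aff(M,g)=\Iso(M,g)$. \qed

\end{document}
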